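\documentclass[11pt, a4paper]{article}
\usepackage{latexsym,amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{definition}{\bf Definition}[section]

\numberwithin{equation}{section}

\begin{document}
\title{A short existence proof for the fractional semilinear\\
heat equation with a singular inhomogeneous term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Ishige, Kawakami, and Takada proved that the fractional semilinear heat equation
is solvable when its inhomogeneous term is small in a uniformly local weak Zygmund space
(critical case) or in a uniformly local weak Lebesgue space (supercritical case).
We give an elementary proof which covers both cases at once.
It consists of one estimate for integrals of the heat potential over measurable sets,
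followed by two monotone iterations.
It also yields a majorant of the solution independent of time and,
in the critical case, the explicit dependence of the smallness condition on the existence time.
\end{abstract}

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}
\tag{P}
\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=|u|^{p-1}u+\mu, & x\in{\mathbb R}^N,\,\,t>0,\vspace{5pt}\\
u(x,0)=0, & x\in{\mathbb R}^N,
\end{array}
\right.
\end{equation}
where $\mu$ is a real-valued, locally integrable function in ${\mathbb R}^N$ which may change sign.
We assume throughout that
$$
\theta\in(0,2],\qquad N>\theta,\qquad p\ge p_*:=\frac{N}{N-\theta}.
$$
Solutions are understood as in \cite{HIT, IKT}.
\begin{definition}
\label{Definition:1.1}
Let $T\in(0,\infty]$.
A measurable function $u$ in ${\mathbb R}^N\times(0,T)$ is called a solution to problem~\eqref{eq:P}
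in ${\mathbb R}^N\times[0,T)$ if $|u|^p$ is locally integrable in ${\mathbb R}^N\times[0,T)$ and,
for every $\varphi\in C^\infty_0({\mathbb R}^N\times[0,T))$,
$$
\int_0^T\int_{{\mathbb R}^N}u\left(-\partial_t\varphi+(-\Delta)^{\frac{\theta}{2}}\varphi\right)dx\,dt
=\int_0^T\int_{{\mathbb R}^N}\left(|u|^{p-1}u+\mu\right)\varphi\,dx\,dt.
$$
\end{definition}

Hisa, Ishige, and Takahashi~\cite{HIT} showed that, for $\mu\ge 0$,
the strongest singularity compatible with local solvability is that of
$$
|x|^{-N}\left[\log\left(e+\frac{1}{|x|}\right)\right]^{-\frac{N}{\theta}}\quad\mbox{if}\quad p=p_*,
\qquad\quad
|x|^{-\frac{\theta p}{p-1}}\quad\mbox{if}\quad p>p_*.
$$
Their existence proof uses supersolutions tailored to these two functions.
Ishige, Kawakami, and Takada~\cite[Theorems~1.3 and 1.4]{IKT} replaced the pointwise bounds on $\mu$
by the smallness of a norm which admits the same singularities.
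Their proof rests on real interpolation in Zygmund type spaces, one of which was introduced in~\cite{IIK}.
Later Oka~\cite{Oka}, again by real interpolation,
extended local solvability for $p>p_*$ to certain distributions~$\mu$;
for the critical case $p=p_*$ he refers to~\cite{IKT}.
Our purpose is to give a short and self-contained proof of both theorems of~\cite{IKT}.

\subsection{Zygmund spaces}
Let $|E|$ be the Lebesgue measure of a measurable set $E\subset{\mathbb R}^N$, and $\chi_E$ its characteristic function.
Let $B(z,\rho)$ be the open ball with center $z$ and radius $\rho$, with $B(z,\infty):={\mathbb R}^N$.
For a measurable function $f$ and $s>0$, put
$$
f^*(s):=\inf\left\{\lambda>0\,:\,|\{|f|>\lambda\}|\le s\right\},
\qquad
\Phi(s):=\log(e+s).
$$
Following \cite{IKT}, for $q\in[1,\infty)$, $\alpha\in[0,\infty)$, and $\rho\in(0,\infty]$, we write
\begin{align*}
\|f\|_{q,\alpha;\rho}
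 & :=\sup_{z\in{\mathbb R}^N}\,\sup_{s>0}\,
 s^{\frac{1}{q}}\Phi(s^{-1})^{\frac{\alpha}{q}}(f\chi_{B(z,\rho)})^*(s),\\
|||f|||_{1,\alpha;\rho}
 & :=\sup_{z\in{\mathbb R}^N}\,\sup_{s>0}\,
 \Phi(s^{-1})^\alpha\int_0^s(f\chi_{B(z,\rho)})^*(\sigma)\,d\sigma.
\end{align*}
With $\rho=1$, these quantities define the uniformly local weak Zygmund spaces
$L^{q,\infty}_{\rm ul}(\log L)^\alpha$ and ${\mathfrak L}^{1,\infty}_{\rm ul}(\log{\mathfrak L})^\alpha$, respectively.

\subsection{Main results}
We begin with the critical case.
\begin{theorem}
\label{Theorem:1.1}
Let $p=p_*$.
There are positive constants $\varepsilon$ and $C$, depending only on $N$ and $\theta$, with the following property.
If $T\in(0,\infty)$ and
\begin{equation}
\label{eq:1.1}
|||\mu|||_{1,(N-\theta)/\theta;T^{1/\theta}}\le\varepsilon\,\Phi(T)^{-\frac{N-\theta}{\theta}},
\end{equation}
then problem~\eqref{eq:P} has a solution $u$ in ${\mathbb R}^N\times[0,T)$.
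Moreover, $|u(x,t)|\le V(x)$ for a function $V$ such that
$$
\sup_{0<t<T}\|u(t)\|_{p,N/\theta;T^{1/\theta}}
\le\|V\|_{p,N/\theta;T^{1/\theta}}
\le C|||\mu|||_{1,(N-\theta)/\theta;T^{1/\theta}}.
$$
\end{theorem}
Given $T_*\in(0,\infty)$, the right-hand side of \eqref{eq:1.1} is at least
$\varepsilon\Phi(T_*)^{-(N-\theta)/\theta}$ for all $T\in(0,T_*]$.
Hence Theorem~\ref{Theorem:1.1} contains \cite[Theorem~1.3]{IKT},
now with a constant $C$ independent of $T_*$.
The next theorem contains \cite[Theorem~1.4]{IKT}.
\begin{theorem}
\label{Theorem:1.2}
Let $p>p_*$ and $r:=N(p-1)/(\theta p)$.
There are positive constants $\varepsilon$ and $C$, depending only on $N$, $\theta$, and $p$, with the following property.
If $T\in(0,\infty]$ and
\begin{equation}
\label{eq:1.2}
\|\mu\|_{r,0;T^{1/\theta}}\le\varepsilon,
\end{equation}
then problem~\eqref{eq:P} has a solution $u$ in ${\mathbb R}^N\times[0,T)$.
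Moreover, $|u(x,t)|\le V(x)$ for a function $V$ such that
$$
\sup_{0<t<T}\|u(t)\|_{pr,0;T^{1/\theta}}
\le\|V\|_{pr,0;T^{1/\theta}}
\le C\|\mu\|_{r,0;T^{1/\theta}}.
$$
\end{theorem}

Let $S(t)$ be the fractional heat semigroup.
The proof in \cite{IKT} first establishes decay estimates of $S(t)$ between three families of Zygmund spaces,
by O'Neil's inequality, weighted Hardy inequalities, and a localization argument from~\cite{IIK}.
It then proves an embedding for real interpolation spaces,
applies it to the linear and to the nonlinear term in each of the two cases,
and concludes by the contraction mapping theorem in a renormed space.

We replace all of this by two observations.
The first is that it suffices to estimate integrals over sets.
Suppose that $f\ge0$ and $\int_Ef\,dx\le\omega(|E|)$ for all sets $E$ lying in a ball of radius $T^{1/\theta}$.
Then $S(t)f$ has the same property, because it is an average of translates of $f$.
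Together with a pointwise bound of $S(t)f$, this controls the integral over $E$ of
$$
Kf:=\int_0^TS(t)f\,dt,
$$
if we cut the time integral at $t=|E|^{\theta/N}$.
The second is that $|u|^{p-1}u$ is increasing on all of ${\mathbb R}$.
Thus a solution $V\ge0$ of the time-independent equation $V=K(|\mu|+V^p)$
provides a subsolution $-V$ and a supersolution $V$, whatever the sign of $\mu$,
and monotone iteration applies.

The individual devices have a long history.
Cutting an integral at a point adapted to the size of the function is the idea of Hedberg~\cite{Hedberg};
for heat potentials it is behind the interpolation argument of Meyer~\cite{Meyer} used in~\cite{IKT}.
Our estimate~\eqref{eq:3.2} is a uniformly local form of a bound which, for Riesz potentials,
follows from O'Neil's inequality~\cite{ONeil},
and \eqref{eq:3.5} is a variant of \cite[Lemma~2.1]{HI}.
The description of $|||\cdot|||_{1,\alpha;\rho}$ by integrals over sets,
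and the loss of one logarithm in Lemma~\ref{Lemma:2.1}~(2),
appear in \cite[(2.1) and Lemma~3.3~(3)]{IKT}.
Monotone iteration for equations like $V=K(|\mu|+V^p)$ is classical (see \cite{BP, KV}),
as is the supersolution method (see \cite{HIT, RS}).
What is new here is the way they are combined, which makes the theory of Zygmund spaces unnecessary.
The contraction in \cite{IKT} is set in a ball of a space of continuous curves.
Continuity in time and uniqueness in that ball are not part of the theorems stated there, and we do not discuss them.
\medskip

Section~2 fixes the weights and the norm, and lists the standard facts that we use.
Section~3 contains the estimate of $Kf$.
In Section~4 we construct the solution and prove both theorems.

\section{Preliminaries}
From now on $C$ stands for positive constants depending only on $N$, $\theta$, and $p$, and never on $T$.
All functions are taken to be Borel measurable, and nonnegative ones may take the value $\infty$.
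Fix $T\in(0,\infty]$, with $T<\infty$ if $p=p_*$, and put
$$
R:=T^{\frac{1}{\theta}},\qquad r:=\frac{N(p-1)}{\theta p},\qquad
(\gamma,L):=\left\{
\begin{array}{ll}
\left(\frac{N-\theta}{\theta},\,\Phi(T)\right) & \mbox{if}\quad p=p_*,\vspace{3pt}\\
(0,1) & \mbox{if}\quad p>p_*.
\end{array}
\right.
$$
If $p=p_*$, then $r=1$ and $p\gamma=\gamma+1=N/\theta$. If $p>p_*$, then $r>1$.
In both cases $1/r-\theta/N=1/(pr)$.

\subsection{Two weights and a norm}
For $s>0$, define
$$
\omega(s):=s^{1-\frac{1}{r}}\Phi(s^{-1})^{-\gamma},
\qquad
\psi(s):=s^{\frac{\theta}{N}-1}\omega(s)=s^{-\frac{1}{pr}}\Phi(s^{-1})^{-\gamma}.
$$
The function $\omega$ is increasing and tends to $0$ as $s\to+0$.
\begin{lemma}
\label{Lemma:2.1}
Let $s\in(0,\infty)$. Then
$$
{\rm (1)}\quad\int_1^\infty\psi(\lambda s)\,\frac{d\lambda}{\lambda}\le C\psi(s);
\qquad
{\rm (2)}\quad\int_0^s\psi(\sigma)^p\,d\sigma\le CL\,\omega(s)\quad\mbox{if $s\le|B(0,R)|$}.
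$$
\end{lemma}
{\bf Proof.}
For $\lambda\ge1$ we have
$\Phi(s^{-1})\le\log\lambda+\Phi((\lambda s)^{-1})\le(1+\log\lambda)\Phi((\lambda s)^{-1})$.
Hence $\psi(\lambda s)\le\lambda^{-1/(pr)}(1+\log\lambda)^\gamma\psi(s)$, which gives~(1).

If $p>p_*$, then $\psi(\sigma)^p=\sigma^{-1/r}$, and the integral in (2) equals $r\omega(s)/(r-1)$.
If $p=p_*$, then
$$
\psi(\sigma)^p=\sigma^{-1}\Phi(\sigma^{-1})^{-\gamma-1}=\gamma^{-1}(1+e\sigma)\,\omega'(\sigma),
$$
so the integral over $(0,\min\{s,1\})$ is at most $C\omega(s)$.
When $s>1$, the integral over $(1,s)$ is at most $\log s\le C\Phi(T)$, while $\omega(s)\ge\omega(1)$.
This proves~(2).
$\Box$
\vspace{5pt}

For functions finite almost everywhere, $f^*$ is non-increasing, $|f|\le|g|$ implies $f^*\le g^*$, and
\begin{equation}
\label{eq:2.1}
(|f|^p)^*=(f^*)^p,\qquad
\int_0^sf^*(\sigma)\,d\sigma=\sup_{|E|\le s}\int_E|f|\,dx
\end{equation}
(see \cite[Chapter~2, Propositions~1.7 and 3.3]{BS}).
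We call a measurable set $E$ {\it admissible} if $0<|E|<\infty$ and $E\subset B(z,R)$ for some $z\in{\mathbb R}^N$,
and we define
$$
[f]:=\sup\left\{\frac{1}{\omega(|E|)}\int_E|f|\,dx\,:\,\mbox{$E$ is admissible}\right\}.
$$
Clearly $[f+g]\le[f]+[g]$.
By the monotone convergence theorem, $[f]=\sup_n[f_n]$ whenever $0\le f_n\nearrow f$.
If $E\subset B(z,R)$, then $\int_E|\mu|\,dx\le\int_0^{|E|}(\mu\chi_{B(z,R)})^*\,d\sigma$ by \eqref{eq:2.1}. Therefore
\begin{equation}
\label{eq:2.2}
[\mu]\le|||\mu|||_{1,\gamma;R}\quad\mbox{if}\quad p=p_*,
\qquad
[\mu]\le\frac{r}{r-1}\|\mu\|_{r,0;R}\quad\mbox{if}\quad p>p_*.
\end{equation}

\subsection{Fundamental solutions}
Let $G(\cdot,t)$ be the function with Fourier transform $e^{-t|\xi|^\theta}$, and let $S(t)f:=G(\cdot,t)*f$.
The kernel $G$ is continuous, even in $x$, and satisfies
\begin{equation}
\label{eq:2.3}
\int_{{\mathbb R}^N}G(x,t)\,dx=1,\qquad
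0<G(x,t)\le Ch_t(x),\qquad
h_t(x):=t^{-\frac{N}{\theta}}\left(1+t^{-\frac{1}{\theta}}|x|\right)^{-N-\theta},
\end{equation}
for $x\in{\mathbb R}^N$ and $t>0$.
For $\theta=2$ this is read off from the Gauss kernel; for $\theta<2$ see \cite{BG}.

\section{Estimates of $Kf$}
The following proposition contains all the estimates that we need.
\begin{proposition}
\label{Proposition:3.1}
Let $f\ge0$ satisfy $[f]<\infty$, and let $Kf:=\int_0^TS(t)f\,dt$. Then
\begin{equation}
\label{eq:3.1}
\int_EKf\,dx\le C[f]\,s\psi(s)
\end{equation}
for all $s>0$ and all admissible sets $E$ with $|E|\le s$. Moreover,
\begin{gather}
\label{eq:3.2}
(\chi_{B(z,R)}Kf)^*(s)\le C[f]\,\psi(s),\quad z\in{\mathbb R}^N,\,\,s>0,\\
\label{eq:3.3}
\left[(Kf)^p\right]\le C_*L\,[f]^p,
\end{gather}
where $C_*>0$ depends only on $N$, $\theta$, and $p$.
\end{proposition}
{\bf Proof.}
Let $E$ be admissible with $|E|\le s$, and let $t\in(0,T)$.
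Every translate of $E$ is admissible, so Fubini's theorem and \eqref{eq:2.3} give
\begin{equation}
\label{eq:3.4}
\int_ES(t)f\,dx=\int_{{\mathbb R}^N}G(y,t)\left(\int_{E-y}f\,dx\right)dy\le[f]\,\omega(s).
\end{equation}
Next, let $D:=B(0,t^{1/\theta}/2)$.
This ball is admissible and $C^{-1}t^{N/\theta}\le|D|\le t^{N/\theta}$,
so that $\chi_D*f\le[f]\,\omega(t^{N/\theta})$ everywhere.
For $y\in D$ we have $h_t(x)\le2^{N+\theta}h_t(x-y)$.
Averaging over $y\in D$, we get $G(\cdot,t)\le Ct^{-N/\theta}h_t*\chi_D$.
Since $\|h_t\|_{L^1}=\|h_1\|_{L^1}<\infty$, it follows that
\begin{equation}
\label{eq:3.5}
S(t)f\le Ct^{-\frac{N}{\theta}}\,h_t*(\chi_D*f)
\le C[f]\,t^{-\frac{N}{\theta}}\omega(t^{\frac{N}{\theta}})
=C[f]\,t^{-1}\psi(t^{\frac{N}{\theta}}).
\end{equation}
We use \eqref{eq:3.4} for $t\le s^{\theta/N}$ and \eqref{eq:3.5} for $t>s^{\theta/N}$.
The substitution $t^{N/\theta}=\lambda s$ and Lemma~\ref{Lemma:2.1}~(1) then yield
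$$
\int_EKf\,dx
\le[f]\,s^{\frac{\theta}{N}}\omega(s)+C[f]\,s\int_1^\infty\psi(\lambda s)\,\frac{d\lambda}{\lambda}
\le C[f]\,s\psi(s).
$$
This is \eqref{eq:3.1}. In particular, $Kf$ is finite almost everywhere.

Let $g:=\chi_{B(z,R)}Kf$.
By \eqref{eq:2.1} and \eqref{eq:3.1} we have
$sg^*(s)\le\int_0^sg^*\,d\sigma\le C[f]\,s\psi(s)$, which is \eqref{eq:3.2}.
Finally, for any admissible set $E\subset B(z,R)$,
we combine \eqref{eq:2.1}, \eqref{eq:3.2}, and Lemma~\ref{Lemma:2.1}~(2) to obtain
$$
\int_E(Kf)^p\,dx\le\int_0^{|E|}g^*(\sigma)^p\,d\sigma
\le C[f]^p\int_0^{|E|}\psi(\sigma)^p\,d\sigma\le CL\,[f]^p\,\omega(|E|).
$$
This proves \eqref{eq:3.3}.
$\Box$

\section{Proofs of Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2}}
Assume \eqref{eq:1.1} if $p=p_*$, and \eqref{eq:1.2} if $p>p_*$.
By \eqref{eq:2.2}, and since $\gamma(p-1)=1$ when $p=p_*$,
we have $L[\mu]^{p-1}\le C\varepsilon^{p-1}$ in both cases.
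We can thus fix $\varepsilon>0$, depending only on $N$, $\theta$, and $p$, so that
\begin{equation}
\label{eq:4.1}
2^pC_*L\,[\mu]^{p-1}\le1.
\end{equation}
\underline{Step 1.} We construct the majorant $V$. Define
$$
f_0:=0,\qquad f_{n+1}:=|\mu|+(Kf_n)^p,\quad n=0,1,2,\dots.
$$
By induction, $f_n\le f_{n+1}$.
If $[f_n]\le2[\mu]$, then \eqref{eq:3.3} and \eqref{eq:4.1} give
$$
[f_{n+1}]\le[\mu]+2^pC_*L\,[\mu]^p\le2[\mu].
$$
By monotone convergence, the functions $f:=\lim_{n\to\infty}f_n$ and $V:=Kf$ therefore satisfy
\begin{equation}
\label{eq:4.2}
f=|\mu|+V^p,\qquad[f]\le2[\mu].
\end{equation}
Estimate \eqref{eq:3.2} now says precisely that $\|V\|_{pr,pr\gamma;R}\le C[\mu]$.
The pair $(pr,pr\gamma)$ equals $(p,N/\theta)$ if $p=p_*$ and $(pr,0)$ if $p>p_*$.
In view of \eqref{eq:2.2}, $V$ obeys the bounds claimed in the two theorems.
It remains to find a solution $u$ with $|u|\le V$.
\vspace{5pt}
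\newline
\underline{Step 2.} We solve the integral equation.
Let $F_p(a):=|a|^{p-1}a$, and let $\Omega:=\{V<\infty\}$, whose complement is a null set.
Let $X$ be the set of Borel functions $v$ in $\Omega\times(0,T)$ with $|v(x,t)|\le V(x)$.
For $v\in X$ and $(x,t)\in\Omega\times(0,T)$, put
$$
{\mathcal F}(v)(x,t):=\int_0^t\int_\Omega G(x-y,t-\tau)\left\{\mu(y)+F_p(v(y,\tau))\right\}dy\,d\tau.
$$
By \eqref{eq:4.2}, the integrand is dominated by $G(x-y,t-\tau)f(y)$,
whose integral is at most $Kf(x)=V(x)$.
Hence ${\mathcal F}$ maps $X$ into $X$.
It preserves order, because $F_p$ is increasing and $G>0$.
Since $-V$ is the least element of $X$, the sequence
$$
u_0:=-V,\qquad u_{n+1}:={\mathcal F}(u_n),\quad n=0,1,2,\dots,
$$
is non-decreasing, and so it converges pointwise to some $u\in X$.
By dominated convergence, $u={\mathcal F}(u)$.
We set $u(x,t):=0$ for $x\notin\Omega$.
\vspace{5pt}
\newline
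\underline{Step 3.} We verify Definition~\ref{Definition:1.1} by the usual argument (cf.\ \cite[Lemma~3.1]{HIT}).
The function $|u|^p\le f$ is locally integrable by \eqref{eq:4.2}.
Let $\varphi\in C_0^\infty({\mathbb R}^N\times[0,T))$ and
$\zeta:=-\partial_t\varphi+(-\Delta)^{\theta/2}\varphi$.
The function $\zeta$ is bounded and vanishes for $t\ge T'$, with some $T'<T$.
For large $|x|$ it vanishes if $\theta=2$,
and is a constant multiple of $\int\varphi(y,t)|x-y|^{-N-\theta}\,dy$ if $\theta<2$.
Thus $\zeta=O(|x|^{-N-\theta})$ uniformly in $t$.
By \eqref{eq:3.1}, the integrals of $V$ over balls of radius $\min\{1,R\}$ are bounded,
so $V|\zeta|$ is integrable in ${\mathbb R}^N\times(0,T)$.
This justifies the use of Fubini's theorem in
$$
\int_0^T\int_{{\mathbb R}^N}u\zeta\,dx\,dt
=\int_0^T\int_{{\mathbb R}^N}\left\{\mu(y)+F_p(u(y,\tau))\right\}
\left(\int_\tau^T[S(t-\tau)\zeta(t)](y)\,dt\right)dy\,d\tau.
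$$
Taking Fourier transforms in $x$, we see that $S(t-\tau)\zeta(t)=-\partial_t[S(t-\tau)\varphi(t)]$.
Hence the inner integral equals $\varphi(y,\tau)$,
and $u$ is a solution to problem~\eqref{eq:P} in ${\mathbb R}^N\times[0,T)$.
Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2} are proved.
$\Box$

\begin{remark}
\label{Remark:4.1}
If $\mu\ge0$, then Step~{\rm 2} may be started from $u_0:=0$, and it produces a nonnegative solution.
For such solutions the factor $\Phi(T)^{-\gamma}$ in \eqref{eq:1.1} has the optimal order as $T\to\infty$.
Indeed, let $p=p_*$, $T\ge1$, and $\mu=\lambda\chi_{B(0,1)}$ with $\lambda>0$,
so that $|||\mu|||_{1,\gamma;T^{1/\theta}}=c\lambda$ with $c>0$ independent of $T$.
By {\rm\cite[Theorem~1.1]{HIT}}, a nonnegative solution in ${\mathbb R}^N\times[0,T)$ can exist only if
$\int_{B(0,1)}\mu\,dx\le C\Phi(T^{1/\theta})^{-\gamma}$, and this forces $\lambda\le C\Phi(T)^{-\gamma}$.
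\end{remark}

\end{document}
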